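\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathpazo,microtype}
\usepackage{booktabs,tabularx}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\1}{\mathbf 1}
\newcommand{\Y}{\mathcal Y}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\bits}{bits}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\clip}{clip}
\title{Subexponential Approximation of the Permanent,\\One Column at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Kudria, Luo, and Majid that the permanent of a nonnegative rational $n\times n$ matrix can be approximated in deterministic polynomial time to within a factor
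\[
 \exp\!\left(O\!\left(\frac{n(\log\log n)^2}{\log n}\right)\right).
\]
We also recover their full tradeoff between accuracy and running time.

The proof replaces the permanent by a sum over all matchings in which each unmatched row contributes a small multiple of its row sum. An inequality in one variable, applied once to each column, shows that this polynomial is close to the permanent after scaling. Correlation decay evaluates the polynomial at every positive matrix, so no constrained optimum has to be analyzed.
\end{abstract}

\section{Introduction}

Whether approximate counting needs randomness is a question often tested on the permanent,
\[
 \per(A)=\sum_{\pi\in S_n}\prod_{i=1}^nA_{i,\pi(i)},
 \qquad A\in\Q_{\ge0}^{n\times n}.
\]
This is the weighted count of perfect matchings between the rows and the columns of $A$. Valiant~\cite{Valiant79} proved that computing it is $\#\mathrm P$-hard, while the randomized algorithm of Jerrum, Sinclair, and Vigoda~\cite{JSV04} approximates it to any inverse polynomial relative error in polynomial time.

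For a long time, deterministic algorithms lost an exponential factor. That factor fell from $e^n$~\cite{LSW00} to $2^n$~\cite{GS14} and $2^{n/2}$~\cite{AR25}, and then to $c^n$ with $c<\sqrt2$~\cite{Anari26,NP26}. In September 2026, Kudria, Luo, and Majid~\cite{KLM26} reached $\exp(o(n))$. Independently, Dong and Jain~\cite{DJ26} reached $(1+\varepsilon)^n$ for each fixed $\varepsilon>0$. We give a simpler proof of the result of~\cite{KLM26}, with no loss in the bounds.

\paragraph{Computational model.}
A rational number $x$ is a pair of binary integers of total length $\bits(x)$, and $S$ is the length of the input matrix. Time is measured in bit operations, and $\poly$ stands for a polynomial of absolute degree. We assume $\per(A)>0$, which a matching algorithm can check, and $n\ge3$.

\begin{theorem}[Polynomial time approximation~{\cite[Theorem~1.1]{KLM26}}]\label{thm:polynomial}
From $A\in\Q_{\ge0}^{n\times n}$ one can compute, deterministically and in time $\poly(S)$, positive rationals $L,U$ with
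\[
 L\le\per(A)\le U,\qquad
 \log\frac UL=O\!\left(\frac{n(\log\log n)^2}{\log n}\right).
\]
\end{theorem}

This is a special case of the following tradeoff.

\begin{theorem}[Accuracy versus running time]\label{thm:main}
From $A\in\Q_{\ge0}^{n\times n}$ and a rational $\lambda\ge1$ one can deterministically compute positive rationals $L,U$ with
\[
 L\le\per(A)\le U,\qquad \log\frac UL\le\frac n{\sqrt\lambda},
\]
in time $\poly(S+\bits\lambda)\exp\bigl(O(\sqrt\lambda\,\log^2(2\lambda))\bigr)$. The implicit constant is absolute.
\end{theorem}

Theorem~1.2 of~\cite{KLM26} has a second parameter $0<\eta\le1/100$. It allows width $2n/\sqrt{e\lambda}+8\eta n$ and exponent $O(\sqrt\lambda\log^2(\lambda/\eta))$. Since $\sqrt e<2$ and $2\lambda\le\lambda/\eta$, Theorem~\ref{thm:main} implies it for every $\lambda$ and $\eta$.

Our simplification comes from a different choice of upper bound on the permanent. Table~\ref{tab:comparison} lists what changes. We keep three ideas from~\cite{KLM26}: paying for a change of weights through an assignment problem, searching for the weights by subgradient steps, and forgetting deleted vertices across light edges. Everything needed about them is proved below. The only outside algorithm we call is the Hungarian method.

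\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabularx}{\textwidth}{@{}l >{\raggedright\arraybackslash}X >{\raggedright\arraybackslash}p{0.31\textwidth}@{}}
\toprule
\textbf{Step} & \textbf{Kudria--Luo--Majid} & \textbf{This proof}\\
\midrule
Error of the bound & Attainment of a constrained optimum, joint convexity, Danskin's theorem, a bound on unmatched rows, integration over the budget & One inequality in one variable, used $n$ times\\
Bounded weights & A budget at each vertex, enforced by a nonsmooth normalization & Automatic, by linearity in each row\\
Effect of a deletion & A recursive coupling & Counting unmatched rows and columns\\
Correlation decay & The coordinate $\log((2-q)/q)$ & Ordinary relative error\\
\bottomrule
\end{tabularx}
\caption{Where the two proofs differ. The first two rows account for most of the saving.}
\label{tab:comparison}
\end{table}

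\section{Technical overview}\label{sec:overview}

We define the upper bound, and then explain why it is accurate and why it can be computed. An integer $k\ge2$ controls the accuracy throughout. The target is logarithmic error $O(n/k)$.

\subsection{Replacing the permanent by a polynomial}

Let $G$ be the complete bipartite graph on the rows and columns. For a matching $M$, write $W(M)=\prod_{ij\in M}W_{ij}$ and let $\1_M$ be its incidence matrix. For a nonnegative matrix $W$ with row sums $r_i$, define
\begin{equation}\label{eq:P}
 P(W)=\sum_{M\text{ matching}}W(M)
 \prod_{\text{rows }i\text{ unmatched by }M}\frac{r_i}{k^2}.
\end{equation}
Like the permanent, $P$ is a polynomial with nonnegative coefficients that is linear in each row. Its terms include the perfect matchings, so $P(W)\ge\per(W)$. Hence every positive $W$ gives
\begin{equation}\label{eq:upper}
 \per(A)\le P(W)\max_{M\text{ perfect}}\frac{A(M)}{W(M)}.
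\end{equation}
Writing $W=e^y$ entrywise, the logarithm of the right side is
\begin{equation}\label{eq:objective}
 \Phi_A(y)=\log P(e^y)+
 \max_{M\text{ perfect},\ A(M)>0}\bigl(\log A(M)-\langle y,\1_M\rangle\bigr).
\end{equation}
The algorithm approximately minimizes this convex function over the box
\begin{equation}\label{eq:box}
 \Y=[-D,0]^{n\times n},\qquad D=\lceil\log_2(2nk^3)\rceil.
\end{equation}

\subsection{Bounding the error one column at a time}

The reason for choosing row sums in \eqref{eq:P} is visible in the polynomial $p(x)=\prod_i\sum_jA_{ij}x_j$. We have
\[
 \per(A)=\Bigl(\prod_j\partial_j\Bigr)p,
 \qquad
 \frac{P(A\diag x)}{x_1\cdots x_n}
 =\prod_j\Bigl(\partial_j+\frac1{k^2x_j}\Bigr)p.
\]
We pass from the first expression to the second by changing one operator at a time. With the other variables fixed, a step replaces $g'(z)$ by $g'(z)+g(z)/(k^2z)$, for a polynomial $g$ in one variable. This polynomial is log-concave, so a suitable $z$ makes the new value at most $e^{2/k}g'(0)$. After $n$ steps we have a column scaling of $A$ on which $P$ and the permanent differ by a factor of at most $e^{2n/k}$.

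\subsection{Evaluating the polynomial through correlation decay}

Since $P$ is linear in each row, we may rescale every row to have sum $k^2$. Then $P$ is the usual sum over all matchings. We have no control over the column sums, and we need none. The deletion recursion for matchings is linear at a column, so it does not increase relative errors there. At a row it shrinks them by a factor $1-1/k$.

Relative error $\xi$ therefore needs depth $O(k\log(k/\xi))$. As in~\cite{KLM26}, the recursion remembers deleted vertices only along heavy edges, of which each vertex has $\poly(k/\xi)$. This gives the factor $\exp(O(k\log^2(k/\xi)))$ in the running time.

\section{Related work}

\paragraph{The permanent and sums over all matchings.}
Gamarnik and Katz~\cite{GK10} approximated the permanent of a bounded degree expander by a sum over all matchings. Kudria, Luo, and Majid~\cite{KLM26} introduced the bound \eqref{eq:upper}, with the usual matching sum in place of $P$ and a budget on the weight at each vertex. Dong and Jain~\cite{DJ26} scale $A$ so that all vertices are matched with the same probability. Their existence statement is the closest relative of Lemma~\ref{lem:scaling}. Their running time has the form $n^{f(\varepsilon)}$, so it does not give Theorem~\ref{thm:polynomial}, though they suggest a modification to reach $\exp(o(n))$. Both papers bound the error by studying the optimizers of a family of convex programs and integrating along the family. We construct one scaling directly.

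\paragraph{Capacity.}
The proof of Lemma~\ref{lem:scaling} is modeled on Gurvits's proof of the van der Waerden bound~\cite{Gurvits08}. That proof also treats one variable at a time, comparing $\inf_z g(z)/z$ with $g'(0)$ at a cost of up to $e$ per variable. Gurvits and Leake~\cite{GL18} extend the method to general operators that preserve real stability. Our contribution is to notice that the operator $\partial_z+1/(k^2z)$ costs only $e^{2/k}$ and produces a polynomial that can be evaluated at every positive matrix. In place of stability we use a correlation inequality of Heilmann and Lieb~\cite{HL72}.

\paragraph{Counting and optimization.}
The recursion for unmatched probabilities underlies Godsil's tree of paths~\cite{Godsil81}. Its use for deterministic counting, and its contraction in relative error over two levels, come from Bayati et al.~\cite{BGKNT07}. Lemma~\ref{lem:stability} and its use on light edges are due to~\cite{KLM26}. Their counting theorem covers nonbipartite graphs and bounds the weight at every vertex. Ours is bipartite and bounds only one side. Yin and Zhang~\cite{YZ26} recently gave a different approach to unbounded degrees, which we do not use. Section~\ref{sec:optimization} is the textbook projected subgradient method~\cite[Section~3.1]{Bubeck15}, and the device of raising small weights to fit a box is again from~\cite{KLM26}.

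\section{Preliminaries}\label{sec:preliminaries}

\paragraph{Notation.}
The letters $i,i'$ denote rows, $j,m$ denote columns, and $u,v$ denote vertices on either side. All subgraphs are induced, and $|H|$ is the number of vertices of $H$. Norms, inner products, exponentials, and inequalities of matrices are entrywise. For $b,c\ge0$, we write $b\approx_\varepsilon c$ if $e^{-\varepsilon}c\le b\le e^\varepsilon c$. This relation is preserved by reciprocals and by nonnegative linear combinations. Errors add under products and along chains.

\subsection{Matchings and vertex deletion}

Give the edges of $G$ weights $w_{uv}\ge0$ and the vertices activities $a_v\ge0$. For a subgraph $H$, put
\[
 Z_H=\sum_{M\text{ matching in }H}w(M)\prod_{v\in H\text{ unmatched by }M}a_v.
\]
Splitting the sum according to the partner of $v$ gives
\begin{equation}\label{eq:expand}
 Z_H=a_vZ_{H-v}+\sum_{u\sim v}w_{uv}Z_{H-v-u},
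\end{equation}
where $u$ ranges over the neighbors of $v$ in $H$. For positive activities, set $q_H(v)=Z_{H-v}/Z_H$. Then \eqref{eq:expand} reads
\begin{equation}\label{eq:recursion}
 q_H(v)=\frac1{a_v+R_H(v)},\qquad\text{where}\quad
 R_H(v)=\sum_{u\sim v}w_{uv}\,q_{H-v}(u).
\end{equation}
When all activities are one, $q_H(v)$ is the probability that $v$ is unmatched in a matching drawn in proportion to its weight.

Both the error bound and the counting algorithm rest on the following fact.

\begin{fact}[Heilmann--Lieb~\cite{HL72}]\label{fact:signs}
Suppose the activities are positive, and let $u,v\in H$ be distinct. Then $q_{H-u}(v)\le q_H(v)$ if $u,v$ are on the same side, and $q_{H-u}(v)\ge q_H(v)$ otherwise. Consequently, for all nonnegative activities and distinct rows $i,i'$,
\begin{equation}\label{eq:negative}
 Z_HZ_{H-i-i'}\le Z_{H-i}Z_{H-i'}.
\end{equation}
\end{fact}
\begin{proof}
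We use induction on $|H|$, applying the hypothesis in $H-v$ to each term of $R_H(v)$. If $u$ is on the side of $v$, it is opposite to the neighbors of $v$, so deleting $u$ can only increase each term. Otherwise, deleting $u$ removes one term and can only decrease the others. The first claim follows from \eqref{eq:recursion}. For two rows it rearranges to \eqref{eq:negative}, which extends to zero activities by continuity.
\end{proof}

\begin{lemma}[Total effect of deletions]\label{lem:stability}
If all activities are one and $H'$ is a subgraph of $H$, then
\[
 \sum_{v\in H'}|q_{H'}(v)-q_H(v)|\le|H|-|H'|.
\]
\end{lemma}
\begin{proof}
By the triangle inequality, it suffices to treat $H'=H-u$. Let $\sigma_v=1$ on the side of $u$ and $\sigma_v=-1$ on the other side. A matching covers equally many vertices on the two sides, so $\sum_{v\in H}\sigma_vq_H(v)=\sum_{v\in H}\sigma_v$. Subtracting the same identity for $H-u$ gives
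\[
 \sum_{v\in H-u}\sigma_v\bigl(q_H(v)-q_{H-u}(v)\bigr)=1-q_H(u)\le1.
\]
Every summand is nonnegative by Fact~\ref{fact:signs}.
\end{proof}

The next fact is a weighted form of the contraction in~\cite{BGKNT07}.

\begin{fact}[Contraction at a row]\label{fact:contraction}
Let $w_j\ge0$ with $\sum_jw_j\le k^2$, and put $F(R)=1+\sum_jw_j/(1+R_j)$ for $R\ge0$. If $R'_j\approx_\varepsilon R_j$ for all $j$, then $F(R')\approx_{(1-1/k)\varepsilon}F(R)$.
\end{fact}
\begin{proof}
Write $R'_j=R_je^{\delta_j}$ with $|\delta_j|\le\varepsilon$, and follow the path $R_je^{s\delta_j}$ for $0\le s\le1$. Put $c_j=1/(1+R_je^{s\delta_j})$. Since $c_j^2\ge c_j/k-1/(4k^2)$,
\[
 \left|\frac{dF}{ds}\right|
 \le\varepsilon\sum_jw_j(c_j-c_j^2)
 \le\varepsilon\left[\Bigl(1-\frac1k\Bigr)\sum_jw_jc_j+\frac14\right]
 \le\varepsilon\Bigl(1-\frac1k\Bigr)F.
\]
Divide by $F$ and integrate.
\end{proof}

\subsection{The polynomial and its gradient}

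Let $W\ge0$ have positive row sums $r_i$. Take all activities equal to one and use the weights $w_{ij}=k^2W_{ij}/r_i$, whose row sums are $k^2$. By \eqref{eq:P} and \eqref{eq:expand}, for every row $i$,
\begin{equation}\label{eq:PZ}
 P(W)=Z_G\prod_{i'}\frac{r_{i'}}{k^2}
 =\Bigl(\prod_{i'\ne i}\frac{r_{i'}}{k^2}\Bigr)
 \sum_jW_{ij}\Bigl(\frac{Z_{G-i}}{k^2}+Z_{G-i-j}\Bigr).
\end{equation}
In the last expression, row $i$ of $W$ enters only through the displayed factors $W_{ij}$. Therefore
\begin{equation}\label{eq:gradient}
 \frac{\partial\log P}{\partial W_{ij}}
 =\frac{q_G(i)\bigl(1+k^2q_{G-i}(j)\bigr)}{r_i}\le\frac{2k^2}{r_i}.
\end{equation}
Let $X(W)$ be the matrix with entries $W_{ij}\,\partial\log P/\partial W_{ij}$. It is nonnegative, and its rows sum to one because $P$ is linear in each row.

\begin{fact}[Subgradients]\label{fact:subgradient}
Let $W$ be positive, and let $M$ be a perfect matching maximizing $A(M)/W(M)$. Then, for every $y$,
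\[
 \Phi_A(\log W)-\Phi_A(y)\le\langle X(W)-\1_M,\ \log W-y\rangle.
\]
For rational $W$, such a matching can be found in polynomial time.
\end{fact}
\begin{proof}
The function $\log P(e^y)$ is the logarithm of a sum of exponentials of affine functions. It is therefore convex, and its gradient is $X(e^y)$. The second term of \eqref{eq:objective} is a maximum of affine functions, and the one indexed by $M$ attains it at $\log W$. This proves the inequality.

To find $M$, run the Hungarian method in its shortest augmenting path form~\cite[Chapter~17]{Schrijver03} on the support of $A$, with costs $\log(W_{ij}/A_{ij})$. It only compares signed sums of $O(n)$ costs. We make these comparisons exactly by comparing products of rationals.
\end{proof}

\section{The approximation algorithm}\label{sec:main-proof}

We deduce both theorems from three ingredients, proved in the next three sections. Lemma~\ref{lem:good-point} says that the minimum of $\Phi_A$ on $\Y$ is close to $\log\per(A)$. Theorem~\ref{thm:counting} approximates $P$ and $X$. Proposition~\ref{prop:optimization} uses these approximations to come close to the minimum.

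\begin{proof}[Proof of Theorem~\ref{thm:polynomial} assuming Theorem~\ref{thm:main}]
Let $\sqrt\lambda$ be a positive integer of order $\log n/(\log\log n)^2$. Then $\sqrt\lambda\log^2(2\lambda)=O(\log n)$, so the time is polynomial, and $n/\sqrt\lambda$ has the required order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} from the three ingredients]
Take $k=9\lceil\sqrt\lambda\rceil+1$. Proposition~\ref{prop:optimization} and Lemma~\ref{lem:good-point} give a rational $U$ with
\[
 \log\per(A)\le\log U\le\min_{\Y}\Phi_A+\frac{6n}k\le\log\per(A)+\frac{9n}k.
\]
Set $L=(1-1/k)^{9n}U$. Then $L\le\per(A)$ and $\log(U/L)\le9n/(k-1)\le n/\sqrt\lambda$.

Proposition~\ref{prop:optimization} calls Theorem~\ref{thm:counting} $\poly(n,k)$ times with $\xi=1/(kD)$. Once $k$ is computed, the time is thus $\poly(S,k)\exp(O(k\log^2(kD)))$, where $D=O(\log n+\log k)$. If $\log n\le k^2$, the exponent is $O(k\log^2k)$. Otherwise it is $O(\sqrt{\log n}\,(\log\log n)^2)=O(\log n)$. In both cases the time is at most $\poly(S)\exp(O(k\log^2k))$.
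\end{proof}

\section{Scaling one column at a time}\label{sec:scaling}

\begin{lemma}[Error of the upper bound]\label{lem:good-point}
Some $y\in\Y$ satisfies $\Phi_A(y)\le\log\per(A)+3n/k$.
\end{lemma}

The point $y$ comes from a scaling of $A$, which the algorithm never has to compute. We state the scaling lemma, deduce Lemma~\ref{lem:good-point}, and then prove the scaling lemma.

\begin{lemma}[Column scaling]\label{lem:scaling}
There is $x\in\R_{>0}^n$ with $P(A\diag x)\le e^{2n/k}\per(A\diag x)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:good-point}]
Divide each row of $A\diag x$ by its sum to obtain $B$. By linearity in the rows, $P(B)\le e^{2n/k}\per(B)$. Put $W_{ij}=\max\{B_{ij},e^{-D}\}$ and $y=\log W\in\Y$. All row sums are at least one on the segment from $B$ to $W$, so \eqref{eq:gradient} gives
\[
 \log P(W)-\log P(B)\le n^2e^{-D}\cdot2k^2\le n/k.
\]
Every perfect matching with $A(M)>0$ has $A(M)/W(M)\le A(M)/B(M)=\per(A)/\per(B)$. Hence $e^{\Phi_A(y)}\le e^{n/k}P(B)\per(A)/\per(B)\le e^{3n/k}\per(A)$.
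\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:scaling}]
Let $c=(1+1/k)e^{1/k}<e^{2/k}$. For a positive matrix $A$, we will find $x$ with
\begin{equation}\label{eq:scaling-goal}
 \frac{P(A\diag x)}{x_1\cdots x_n}\le c^n\per(A).
\end{equation}
This suffices. For general $A$, apply it to a positive $A'\ge A$ with $c^n\per(A')\le e^{2n/k}\per(A)$, and use that $P$ is monotone.

For $0\le m\le n$ and $x\in\R_{>0}^n$, let $Q_m(x)$ be the value of $Z_G$ with edge weights $A$ and activities
\[
 a_i=\sum_jA_{ij}x_j\quad\text{on rows},\qquad
 a_j=\begin{cases}1/(k^2x_j)&j\le m,\\0&j>m\end{cases}\quad\text{on columns}.
\]
Only perfect matchings contribute to $Q_0$, so $Q_0(x)=\per(A)$. A matching leaves equally many rows and columns unmatched, so $Q_n(x)$ is the left side of \eqref{eq:scaling-goal}. It is therefore enough to show that for every $m\ge1$ and every $x$, some $x'$ has $Q_m(x')\le c\,Q_{m-1}(x)$.

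Fix $m$ and $x$, and let $x(z)$ be $x$ with its $m$th coordinate replaced by $z$. Let $H$ be $G$ without column $m$, and let $g(z)=Z_H$ with the above activities at $x(z)$. This is a polynomial with nonnegative coefficients. It depends on $z$ only through the row activities, and $da_i/dz=A_{im}$. Thus
\[
 g'=\sum_iA_{im}Z_{H-i},\qquad
 g''=\sum_{i\ne i'}A_{im}A_{i'm}Z_{H-i-i'}.
\]
Expanding $Z_G$ at column $m$ by \eqref{eq:expand} now gives
\[
 Q_{m-1}(x(z))=g'(z),\qquad Q_m(x(z))=g'(z)+\frac{g(z)}{k^2z}.
\]
Both $g(0)$ and $g'(0)$ are positive, because the row activities remain positive at $z=0$ and $H$ has a matching that covers all its columns. Put $\beta=g'(0)/g(0)$.

By \eqref{eq:negative}, $gg''\le(g')^2$, so $g'/g$ is nonincreasing on $[0,\infty)$. Hence $g'(z)\le\beta g(z)$ and $g(z)\le g(0)e^{\beta z}$. At $z=1/(k\beta)$, we obtain
\[
 Q_m(x(z))\le\Bigl(\beta+\frac\beta k\Bigr)g(0)e^{1/k}
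 =c\,g'(0)\le c\,g'(x_m)=c\,Q_{m-1}(x).\qedhere
\]
\end{proof}

\section{Counting matchings with bounded row sums}\label{sec:counting}

In this section all activities are one, and $\xi$ is the reciprocal of a positive integer.

\begin{theorem}\label{thm:counting}
Given a positive rational matrix $W$ of bit length $S_W$, one can compute a rational $\widehat P$ and a matrix $\widehat X$ of integer multiples of $\xi/(2n)$ such that
\[
 P(W)\le\widehat P\le e^{\xi n}P(W),\qquad
 0\le\widehat X\le X(W),\qquad
 \|X(W)-\widehat X\|_1\le\xi n.
\]
The time is $\poly(S_W)\exp(O(k\log^2(k/\xi)))$, and the output has length $\poly(S_W+\log(k/\xi))$.
\end{theorem}

Both quantities can be read from unmatched probabilities.

\begin{lemma}\label{lem:monomer}
Let $w$ be nonnegative rational weights of bit length $S_w$, with row sums at most $k^2$. For any subgraph $G_0$, one can compute rationals $\widehat q(v)\approx_\xi q_{G_0}(v)$ for all $v\in G_0$. The time is $\poly(S_w)\exp(O(k\log^2(k/\xi)))$, and the output has length $\poly(S_w+\log(k/\xi))$.
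\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:counting}]
Use Lemma~\ref{lem:monomer} with $w_{ij}=k^2W_{ij}/r_i$ and accuracy $\xi/8$. If $G_i$ is $G$ without rows $1,\ldots,i-1$, then $Z_G=\prod_i1/q_{G_i}(i)$. So \eqref{eq:PZ} gives $P(W)$ with logarithmic error at most $\xi n/8$. Multiply this estimate by $(1+\xi/4)^n$ to obtain $\widehat P$.

Formula \eqref{eq:gradient} gives each entry of $X(W)$ with logarithmic error at most $\xi/4$. Multiplying by $1-\xi/4$ gives a matrix between $(1-\xi/2)X(W)$ and $X(W)$, whose $\ell^1$ error is at most $\xi n/2$. Rounding its entries down to multiples of $\xi/(2n)$ adds at most $\xi n/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:monomer}]
By \eqref{eq:recursion}, every row $i$ of every subgraph $H$ satisfies
\begin{equation}\label{eq:row-lower}
 \frac1{2k^2}\le\frac1{1+k^2}\le q_H(i)\le1.
\end{equation}
Set
\[
 d=k\left\lceil\log_2\frac{2k}\xi\right\rceil,\qquad
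 \delta=\frac\xi{8k},\qquad K=\frac{6k^2d}\delta.
\]
Call a neighbor $u$ of $v$ in $H$ \emph{heavy} if $uv$ is among the $K$ heaviest edges at $v$ in $H$, with ties broken by index. Put $H^{vu}=H-v$ if $u$ is heavy, and $H^{vu}=G_0$ otherwise. We run \eqref{eq:recursion} with $H^{vu}$ in place of $H-v$. That is, we set $\widehat q_0(H,i)=1$ and
\begin{align*}
 \widehat R_\ell(H,j)&=\sum_{i\in H}w_{ij}\,\widehat q_\ell(H^{ji},i),\\
 \widehat q_{\ell+1}(H,i)&=\Bigl(1+\sum_{j\in H}\frac{w_{ij}}{1+\widehat R_\ell(H^{ij},j)}\Bigr)^{-1},
 \quad\text{rounded up to a multiple of }\frac\delta{2k^2}.
\end{align*}
The value before rounding is at least $1/(2k^2)$, so rounding has logarithmic error at most $\delta$. The outputs are $\widehat q_d(G_0,i)$ for rows and $1/(1+\widehat R_d(G_0,j))$ for columns. The recursion has depth at most $2d+1\le3d$, and each step deletes at most one vertex. Below we consider only calls that occur in it.

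\medskip\noindent\textbf{The cost of forgetting.}
Consider a call at $(H,v)$ other than a call to $\widehat q_0$, and put
\[
 s=\sum_{u\sim v}w_{uv},\qquad
 \widetilde R_H(v)=\sum_{u\sim v}w_{uv}\,q_{H^{vu}}(u),
\]
with both sums over neighbors in $H$. A neighbor that is not heavy has $w_{uv}\le s/K$. Lemma~\ref{lem:stability} therefore gives
\[
 |\widetilde R_H(v)-R_H(v)|
 \le\frac sK\sum_{u\in H-v}|q_{G_0}(u)-q_{H-v}(u)|
 \le\frac{3ds}K=\frac{\delta s}{2k^2}.
\]
At a row, $s\le k^2$. At a column, both $R_H(v)$ and $\widetilde R_H(v)$ are at least $s/(2k^2)$ by \eqref{eq:row-lower}. Hence
\begin{equation}\label{eq:forget}
 1+\widetilde R_H(i)\approx_\delta1+R_H(i)\quad\text{at rows},\qquad
 \widetilde R_H(j)\approx_\delta R_H(j)\quad\text{at columns}.
\end{equation}

\medskip\noindent\textbf{Accuracy.}
Let $\varepsilon_0=k$ and $\varepsilon_{\ell+1}=(1-1/k)\varepsilon_\ell+3\delta$. We claim that $\widehat q_\ell(H,i)\approx_{\varepsilon_\ell}q_H(i)$ in every call. For $\ell=0$, this follows from \eqref{eq:row-lower} and $1+k^2\le e^k$. Assume it for $\ell$. At a column, linearity and \eqref{eq:forget} give
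\[
 \widehat R_\ell(H,j)\approx_{\varepsilon_\ell}\widetilde R_H(j)\approx_\delta R_H(j).
\]
At a row, Fact~\ref{fact:contraction} and \eqref{eq:forget} then give
\[
 1+\sum_{j\in H}\frac{w_{ij}}{1+\widehat R_\ell(H^{ij},j)}
 \ \approx_{(1-1/k)(\varepsilon_\ell+\delta)}\ 1+\widetilde R_H(i)
 \ \approx_\delta\ \frac1{q_H(i)}.
\]
Rounding adds $\delta$, which proves the claim for $\ell+1$. Every output thus has logarithmic error at most
\[
 \varepsilon_d+\delta\le ke^{-d/k}+(3k+1)\delta\le\xi/2+\xi/2.
\]

\medskip\noindent\textbf{Running time.}
Store each value the first time it is computed. Every pair $(H,v)$ that occurs is reached from a pair $(G_0,v_0)$ by at most $3d$ steps to heavy neighbors. The number of stored values is therefore at most
\[
 2n(d+1)(K+1)^{3d}=n\exp\bigl(O(k\log^2(k/\xi))\bigr).
\]
The rounded values $\widehat q_\ell$ have $O(\log(k/\xi))$ bits. Each $\widehat R_\ell$ is a sum of at most $n$ such values multiplied by input weights. Thus every value has length $\poly(S_w+\log(k/\xi))$, and the arithmetic in each update has polynomial cost.
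\end{proof}

\section{Optimization in a box}\label{sec:optimization}

It remains to minimize $\Phi_A$ over the box $\Y$ of \eqref{eq:box}. Every point that we visit gives an upper bound on the permanent, so we keep the best one.

\begin{proposition}\label{prop:optimization}
One can compute a rational $U$ with
\[
 \log\per(A)\le\log U\le\min_{\Y}\Phi_A+\frac{6n}k.
\]
The algorithm makes $T=nk^2D^2$ calls to Theorem~\ref{thm:counting}, with $\xi=1/(kD)$ and matrix entries of $O(D)$ bits. Its other work takes time $\poly(S,k)$.
\end{proposition}

\begin{proof}
Start from $y_0=0$. For $t=0,\ldots,T-1$, do the following.
\begin{enumerate}
\item Compute a rational matrix $W_t\approx_{1/k}e^{y_t}$, and apply Theorem~\ref{thm:counting} to it to obtain $\widehat P_t$ and $\widehat X_t$.
\item Find a perfect matching $M_t$ maximizing $A(M)/W_t(M)$, and record $U_t=\widehat P_t\,A(M_t)/W_t(M_t)$.
\item Put $h_t=\widehat X_t-\1_{M_t}$ and $y_{t+1}=\clip(y_t-h_t/k)$, where $\clip$ moves each entry to the nearest point of $[-D,0]$.
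\end{enumerate}
Return $U=\min_tU_t$. By \eqref{eq:upper}, $U\ge\per(A)$.

Let $y^*$ minimize $\Phi_A$ on $\Y$. The matrices $\widehat X_t$ and $\1_{M_t}$ are nonnegative with row sums at most one, so $\|h_t\|_2^2\le2n$. Clipping does not increase the distance to $y^*$, and hence
\[
 \|y_{t+1}-y^*\|_2^2\le\|y_t-y^*\|_2^2-\frac2k\langle h_t,y_t-y^*\rangle+\frac{2n}{k^2}.
\]
Summing over $t$ and using $\|y_0-y^*\|_2^2\le n^2D^2$, we find an index $t$ with
\[
 \langle h_t,y_t-y^*\rangle\le\frac{kn^2D^2}{2T}+\frac nk\le\frac{2n}k.
\]
For this index, put $g_t=X(W_t)-\1_{M_t}$. Then $\|g_t\|_1\le2n$ and $\|g_t-h_t\|_1\le\xi n$. Fact~\ref{fact:subgradient} gives
\begin{align*}
 \Phi_A(\log W_t)-\Phi_A(y^*)
 &\le\langle g_t,\log W_t-y_t\rangle+\langle g_t-h_t,y_t-y^*\rangle+\langle h_t,y_t-y^*\rangle\\
 &\le\frac{2n}k+\xi nD+\frac{2n}k=\frac{5n}k.
\end{align*}
Since $\log U_t\le\Phi_A(\log W_t)+\xi n$ and $\xi\le1/k$, the upper bound on $U$ follows.

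Finally, every entry of $y_t$ is a multiple of $\xi/(2nk)$ in $[-D,0]$, so the iterates can be stored exactly. The exponential series gives each entry of $W_t$ in time $\poly(D)$, and $O(D)$ bits suffice because $e^{y_t}\ge e^{-D}$ and $\log k\le D$. Step~2 takes polynomial time by Fact~\ref{fact:subgradient}.
\end{proof}

\end{document}
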